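# A short proof of the public information cost of parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerenidis, Rosén and Urrutia proved that every oblivious zero-error protocol for $k$-party, $n$-bit parity has public information cost at least $n(k-1)$. We give a half-page proof using only elementary properties of entropy. The same argument improves their lower bound on the randomness of private parity protocols from $\frac{k-2}{k}n$ to the optimal value $n$.

## 1. Setting and results

### The model

We use the model of [KRU]. There are $k\ge2$ players. Player $i$ has an input $X_i=(X_i^1,\dots,X_i^n)\in\{0,1\}^n$ and private coins $R_i$, and everyone sees public coins $R^{\rm pub}$. The inputs are uniform, and all inputs and coins are independent. Write $X=(X_i)_i$ and $R=(R_i)_i$. A subscript $-i$ omits player $i$.

The players exchange finitely many self-delimiting messages over asynchronous, pairwise, first-in-first-out links. In each local round, a player sends messages to some of the others, then waits for and reads one message from each player in some set. Its messages and outputs are functions of its input, the coins it sees, and the messages it has read. The protocol is **oblivious** if the sets of players written to and read from depend only on the player and the round number.

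Let $\Pi_i$ be the list of messages read by player $i$, and let $\Pi=(\Pi_i)_i$. The *information cost* and the *public information cost* are

$$
\mathsf{IC}=\sum_{i=1}^k I(X_{-i};\Pi_i\mid X_i,R_i,R^{\rm pub}),\qquad
\mathsf{PIC}=\sum_{i=1}^k I(X_{-i};\Pi_i,R_{-i}\mid X_i,R_i,R^{\rm pub}).
$$

In a **zero-error parity protocol**, players output claims of the form "$X_1^p\oplus\dots\oplus X_k^p=b$". With probability 1, all claims are true and each coordinate $p$ is covered by some claim. As in [KRU], the player who outputs a coordinate may depend on the coordinate and on the execution.

### Previous results

The theorem we reprove is the main lower bound of [KRU], their Theorem 6.1, together with its tightness. Their separate compression result is not treated here.

**Theorem 1.** *Every oblivious zero-error parity protocol has $\mathsf{PIC}\ge n(k-1)$, and some such protocol attains equality.*

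Its application in [KRU] concerns the private randomness of a protocol, measured by

$$\rho=H(\Pi\mid X,R^{\rm pub})\le H(R).$$

Their Theorem 6.2 states that private oblivious parity protocols have $\rho\ge\frac{k-2}{k}n$.

Rosén and Urrutia [RU] later used other information measures to prove an $\Omega(kn)$ communication bound for parity with error, when $n=\Omega(k)$. That bound does not give Theorem 1. For three parties, Data, Prabhakaran and Prabhakaran [DPP] proved tight randomness bounds for secure addition. The simplest earlier proof of Theorem 1 that I know is the original one. This account is from memory, as I could not search the literature.

### What is new

Section 2 gives a much shorter proof of Theorem 1 at full strength, assuming no result of [KRU]. Section 3 obtains the following sharpening of their randomness bound as a by-product.

**Theorem 2.** *For $k\ge3$, every oblivious zero-error parity protocol satisfies*

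$$\mathsf{IC}+(k-2)\rho\ \ge\ n(k-1).$$

*In particular, if the protocol is private then $\rho\ge n$, and this is optimal.*

## 2. Proof of Theorem 1

List the messages as $M=(M_1,\dots,M_L)$, in the order in which they are read in one arbitrary execution. Messages that are never read are ignored. Whatever a player reads before sending $M_t$ comes earlier in the list. By obliviousness, the communication pattern is the same in all executions. So once the public coins are fixed, we always have

$$
M_t=g_t(Z_{s(t)},M_{<t}),\qquad\text{where } Z_i=(X_i,R_i),
$$

for a fixed function $g_t$ and a fixed sender $s(t)$. The receiver $r(t)\neq s(t)$ is also fixed.

**Lemma.** *An oblivious zero-error parity protocol without public coins satisfies*

$$
\text{(a)}\quad H(M)\le\sum_i H(\Pi_i\mid Z_i),
\qquad\qquad
\text{(b)}\quad I(X;M)\ge n(k-1).
$$

*Proof.* The event $M_{\le t}=m_{\le t}$ is the conjunction of the conditions $g_u(Z_{s(u)},m_{<u})=m_u$ for $u\le t$. Each condition involves only one of the independent variables $Z_i$. Hence

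$$
Z_1,\dots,Z_k\ \text{ remain independent given any prefix of } M. \tag{$*$}
$$

(a) Given $M_{<t}$, the message $M_t$ is a function of $Z_{s(t)}$, so by $(*)$ it is independent of $Z_{r(t)}$. Therefore

$$
H(M)=\sum_t H(M_t\mid M_{<t})
=\sum_i\sum_{t:\,r(t)=i}H(M_t\mid M_{<t},Z_i)
\le\sum_i H(\Pi_i\mid Z_i).
$$

For the last step, drop from $M_{<t}$ the messages not addressed to $i$, which can only increase the entropy, and apply the chain rule to $\Pi_i$.

(b) Condition on a transcript $M=m$ of positive probability, and fix a coordinate $p$. Some player $q$ outputs some value $b$ for this coordinate with positive probability. This event depends only on $Z_q$. By $(*)$, conditioning on it keeps the bits $X_1^p,\dots,X_k^p$ independent and does not change the law of $X_i^p$ for $i\ne q$. It also forces their XOR to equal $b$. Independent bits with a constant XOR are all constant, since flipping any one of them flips the XOR. So $m$ alone determines $X_i^p$ for every $i\neq q$.

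Thus $m$ leaves at most one input bit undetermined in each coordinate. It follows that $H(X\mid M)\le n$, and so $I(X;M)\ge nk-n$. ∎

*Proof of Theorem 1.* The coins are independent of the inputs, and together they determine all messages. Hence

$$
\mathsf{PIC}=\sum_i I(X_{-i};\Pi_i\mid X_i,R,R^{\rm pub})=\sum_i H(\Pi_i\mid X_i,R,R^{\rm pub}).
$$

There are finitely many inputs, so almost every fixing of all the coins gives a deterministic zero-error protocol. For that protocol the Lemma gives

$$
\sum_i H(\Pi_i\mid X_i)\ \ge\ H(M)\ \ge\ I(X;M)\ \ge\ n(k-1).
$$

Averaging over the coins proves the lower bound.

For equality, pass the running XOR along the path $k\to k-1\to\dots\to1$. Each of the $k-1$ receivers reads one uniform $n$-bit string that is independent of its own input. ∎

## 3. The exact randomness bound

This section is not needed for Theorem 1.

We first recall privacy in the setting of [KRU, Theorem 6.2]. Each coordinate is assigned to one player, for example all of them to player 1. Let $f_i(X)$ be the parity bits assigned to player $i$. The protocol is **private** if, for every $i$, the law of $\Pi_i$ given $(X,R_i,R^{\rm pub})$ depends on $X$ only through $X_i$ and $f_i(X)$. In that case the $i$-th term of $\mathsf{IC}$ is at most $H(f_i(X))$, so

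$$\mathsf{IC}\le\sum_i H(f_i(X))=n. \tag{1}$$

*Proof of Theorem 2.* Both $\mathsf{IC}$ and $\rho$ are averages over the public coins, so it suffices to prove the inequality with those coins fixed. Then $\rho=H(M\mid X)$. We may assume $\rho<\infty$, so all entropies below are finite.

Given $X$, $R_i$ and the earlier messages, a message sent by player $i$ is determined. Therefore

$$
\sum_i H(M\mid X,R_i)\le\sum_i\sum_{t:\,s(t)\ne i}H(M_t\mid M_{<t},X)=(k-1)\rho. \tag{2}
$$

Now apply the Lemma, this time leaving the private coins random:

$$
\begin{aligned}
n(k-1)+\rho
&\le I(X;M)+H(M\mid X)=H(M) &&\text{by (b)}\\
&\le \sum_i H(\Pi_i\mid X_i,R_i) &&\text{by (a)}\\
&=\mathsf{IC}+\sum_i H(\Pi_i\mid X,R_i) &&\text{by the definition of }\mathsf{IC}\\
&\le \mathsf{IC}+(k-1)\rho &&\text{by (2), as $\Pi_i$ is part of $M$.}
\end{aligned}
$$

This is the claimed inequality. For a private protocol, (1) then gives $(k-2)\rho\ge(k-2)n$, so $\rho\ge n$.

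The standard ring protocol attains this bound. Player 1 masks its input with a private uniform $n$-bit string. The running XOR travels along $1\to2\to\dots\to k\to1$, and player 1 removes the mask. Player 1 learns only the parity, and every other player reads a uniform string independent of $X$. So the protocol is private, and it has $\rho=n$. ∎

## 4. Comparison and credit

The proof in [KRU] passes through $\sum_i I(X_i;\overleftrightarrow{\Pi_i})$, where $\overleftrightarrow{\Pi_i}$ is the *local* transcript of messages to and from player $i$. It must then compare, for each message, an information term conditioned on the sender's history with one conditioned on the receiver's history. Neither history contains the other. The comparison takes a double indexing of the messages, a chain of reductions to a conditional independence statement, and a two-case induction to prove that statement. A cut-and-paste and counting argument for each player follows.

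Here the intermediate quantity is $H(M)$, the entropy of the *global* transcript. Given the global history, independence is immediate. The receiver's history is part of the global one, so the whole comparison reduces to the fact that conditioning does not increase entropy. This is the single display in part (a). The layered ordering of messages constructed in [KRU] is also unnecessary, because the reading order of any one execution suffices.

The following ideas come from earlier work, and each is proved above where it is used:

- Statement $(*)$ is the classical rectangle property (see [KN], and [BJKS] for randomized protocols).
- Part (a) is a peer-to-peer analogue of the two-party fact that internal and external information cost agree on product distributions [BBCR].
- Fixing the coins, and counting $k-1$ revealed bits per coordinate, both come from [KRU].

## References

- **[BBCR]** B. Barak, M. Braverman, X. Chen, A. Rao. How to compress interactive communication. STOC 2010.
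- **[BJKS]** Z. Bar-Yossef, T. S. Jayram, R. Kumar, D. Sivakumar. An information statistics approach to data stream and communication complexity. *J. Comput. Syst. Sci.*, 2004.
- **[DPP]** D. Data, V. M. Prabhakaran, M. M. Prabhakaran. Communication and randomness lower bounds for secure computation. *IEEE Trans. Inf. Theory*, 2016.
- **[KN]** E. Kushilevitz, N. Nisan. *Communication Complexity*. Cambridge University Press, 1997.
- **[KRU]** I. Kerenidis, A. Rosén, F. Urrutia. Multi-party protocols, information complexity and privacy. arXiv, June 2016; MFCS 2016.
- **[RU]** A. Rosén, F. Urrutia. A new approach to multi-party peer-to-peer communication complexity. ITCS 2019.
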